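# A short proof that the computability path ordering is well-founded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanqui, Jouannaud and Rubio proved that the computability path ordering (CPO), with accessible subterms and small symbols, is well-founded when the types of the small symbols satisfy certain side conditions. We give a self-contained proof in four lemmas, which also shows that the side conditions are unnecessary. We call a term computable if it admits no infinite sequence of steps, where a step descends in the ordering, takes an accessible subterm, or applies the term to a computable argument. Termination and closure under reduction then hold by definition at every type. One induction treats variables, applications, abstractions and function symbols together.

## 1. Introduction

### Previous results

CPO is a relation on simply typed λ-terms used to prove termination of higher-order rewriting. It developed from the higher-order recursive path ordering [10] and was introduced in [2]. Its definitive form is due to Blanqui, Jouannaud and Rubio [1], who prove well-foundedness for three successively larger relations:

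- core CPO (§6.4);
- CPO with accessible subterms (§7.6);
- CPO with accessible subterms and small symbols (§8.3).

Small symbols originate in the work of Jouannaud and Li [9].

The proof in [1] comprises about fifty numbered statements. It establishes five interdependent properties of a computability predicate and uses ordinal ranks to handle accessible subterms. With small symbols, the five properties depend on each other circularly. To break the circle, [1] defines five mutually recursive sets of positions in types and restricts the types of small symbols by two conditions, (small-sort) and (small-arrow). A further condition, (small-acc), forbids accessible arguments for small symbols with functional output type.

To my knowledge this is the only proof of the full theorem. Niederhauser and Middeldorp [13] build on the theorem and keep its side conditions. The well-foundedness arguments in [7, 8, 11] concern other orderings.

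### What is new

We give a much shorter proof of the full theorem, for every admissible type ordering and including non-strictly positive accessible arguments. It uses no result of [1]. It needs no neutral terms, ordinal ranks of terms, or sets of positions tracking dependencies between properties.

The result is also stronger in two ways.

1. The conditions (small-sort), (small-arrow) and (small-acc) are dropped.
2. Small symbols get the same subterm rule as big symbols, including accessible subterms.

Item 2 and the removal of (small-acc) are the two improvements left open at the end of [1, §8.1].

### Ideas and results used

The computability method is due to Tait [14] and Girard [6]. Interpreting positive inductive types by monotone fixed points goes back to Mendler [12]. Building closure under reduction into the interpretation of *base* types is done in [10, 1]. Fuhs and Kop [5, §2.2] avoid ordinals at base types by requiring termination of a relation that takes an accessible argument and applies it to computable terms. Our definition extends these last two ideas to all types, with application as a step in its own right. The nested induction in Section 4 follows the pattern of Buchholz [3], and its individual cases adapt those of [1].

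Two standard results are used without proof:

- A monotone map on a power set has a least fixed point [15].
- The multiset extension [4] and the bounded lexicographic extension of a well-founded relation are well-founded.

## 2. The ordering and the theorem

### Types and terms

Types are built from sorts $A,B,\dots$ with $\to$. Every type has a unique form $T_1\to\dots\to T_n\to A$, and we call $A$ its *final sort*. We fix a strict order $>$ on types that is *admissible*:

- **(T1)** $(U\to V)>V$.
- **(T2)** The transitive closure $\gtrdot$ of the union of $>$ and all pairs $(U\to V,\ U)$ is well-founded.
- **(T3)** If $(U\to V)>W$, then $V\ge W$, or $W=U\to V'$ with $V>V'$.

Write $T\sqsubseteq T'$ if $T\lessdot T'$ or $T=T'$. Every sort occurring in $T$ is $\sqsubseteq T$.

Let $P_A$ (respectively $N_A$) be the set of types in which every sort is $\sqsubseteq A$ and $A$ occurs only positively (respectively only negatively). Explicitly, for $T=T_1\to\dots\to T_n\to B$,

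$$
\begin{aligned}
T\in P_A&\iff B\sqsubseteq A\text{ and all }T_i\in N_A,\\
T\in N_A&\iff B\lessdot A\text{ and all }T_i\in P_A.
\end{aligned}\tag{1}
$$

A type whose sorts are all $\lessdot A$ lies in $P_A$. Hence $P_B\subseteq P_A$ whenever $B\sqsubseteq A$.

Terms are variables, applications $t\,u$, abstractions $\lambda z.t$, and *calls* $f(\bar t)=f(t_1,\dots,t_k)$, where $k$ is the arity of $f$. A call may have an arrow type. Terms are simply typed and taken modulo α-conversion, with infinitely many variables of each type. The type of $t$ is $\tau(t)$. Substitutions preserve types and avoid capture.

### Function symbols

We fix the following data, as in [1].

- A quasi-order $\ge_F$ on symbols, with equivalence $\simeq_F$ and well-founded strict part $>_F$.
- A partition of the symbols into *big* and *small*, such that $g$ is small whenever $f$ is small and $f\ge_F g$. A *big term* is a call of a big symbol.
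- A status for each symbol, equal for equivalent symbols. For a relation $R$ on terms, $R_{\mathrm{stat}(f)}$ is either its multiset extension or its lexicographic extension on the first $n$ positions, where $n$ is part of the status.
- For each $f:T_1\to\dots\to T_n\to A$, a set $\mathrm{Acc}(f)\subseteq\{i\mid T_i\in P_A\}$.
- A set of *basic* sorts. If $A$ is basic, then every $T<A$ is a basic sort, and so is $T_i$ whenever $f:T_1\to\dots\to T_n\to A$ and $i\in\mathrm{Acc}(f)$.

Write $s\rhd w$ if either

- **(i)** $s=f(t_1,\dots,t_k)\,t_{k+1}\cdots t_m$ and $w=t_i$, with $i\in\mathrm{Acc}(f)$ and $i\le m$; or
- **(ii)** $w$ is a proper subterm of $s$ of basic sort, and extracting it frees no bound variable.

For a set $X$ of terms, write $s\rhd^X w$ if $w=v\,a_1\cdots a_k$ with $s\rhd^+v$, $k\ge0$ and all $a_j\in X$.

### The rules

We define $s\succ^X w$ inductively, for finite sets $X$ of **terms**. We omit $X$ when it is empty, and use these abbreviations:

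- $s\succ_\tau w$ means $s\succ w$ and $\tau(s)\ge\tau(w)$.
- $s\gg^X w$ means $s\succ^X w$ and, unless $s$ is big, $\tau(s)\ge\tau(w)$.
- $\succeq$ and $\succeq_\tau$ are the reflexive closures, and a dot denotes composition.

**(var)** $s\succ^X w$ if $w\in X$.

**(sub)** $f(\bar t)\succ^X w$ if $t_i\ (\rhd^*\cdot\succeq_\tau)\ w$ for some $i$.

**(app)** $f(\bar t)\succ^X u\,v$ if $f(\bar t)\gg^X u$ and $f(\bar t)\gg^X v$.

**(call)** $s\succ^X g(\bar u)$ if $s\gg^X u_j$ for all $j$, and one of the following holds:

- (a) $s=f(\bar t)$ and $f>_F g$;
- (b) $s=f(\bar t)$, $f\simeq_F g$ and $\bar t\ \big({\succ_\tau}\cup(\rhd^X\cdot\succeq_\tau)\big)_{\mathrm{stat}(f)}\ \bar u$;
- (c) $s$ is an application or an abstraction, and $g$ is small.

**(abs)** $s\succ^X\lambda z.v$ if $z$ is not free in $s$ or $X$, and one of the following holds:

- (a) $s$ is big and $s\succ^{X\cup\{z\}}v$;
- (b) $s\succ^X v$, and $s$ is an application or an abstraction $\lambda x.t$ with $\tau(x)\ne\tau(z)$.

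**(@▷)** $t\,u\succ w$ if $t\succeq w$ or $u\succeq_\tau w$.

**(@=)** $t\,u\succ t'u'$ if $t=t'$ and $u\succ u'$, or if each $v\in\{t',u'\}$ satisfies $t\succ_\tau v$, $u\succeq_\tau v$ or $t\,u\succ_\tau v$.

**(@β)** $(\lambda z.t)\,u\succ w$ if $t[u/z]\succeq w$.

**(λ▷)** $\lambda z.t\succ w$ if $t\succeq_\tau w$ and $z$ is not free in $w$.

**(λ=)** $\lambda z.t\succ\lambda z.v$ if $t\succ v$.

**(λη)** $\lambda z.t\,z\succ w$ if $t\succeq w$ and $z$ is not free in $t$.

> **Theorem.** The relation $\succ_\tau$ is well-founded. So is its union with $\rhd$ and with the set of all pairs $(s,\ s\,a)$ of well-typed terms.

### Why this contains the theorems of [1]

Consider a derivation of $s\succ^\emptyset w$ by the rules in Figures 1–3 of [1]. The set $X$ grows only in rule $(\mathcal F_b\lambda)$. Every premise of a rule for big symbols either keeps the left-hand side or has empty $X$. Thus $X$ is empty whenever the left-hand side is not big, and the rules $(@\mathcal X)$, $(\lambda\mathcal X)$ and $(\mathcal F_s\mathcal X)$ never occur.

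Our last six rules are the rules of the same names in [1], with $X$ empty. The others correspond as follows.

| Here | In [1] |
|---|---|
| (var) | $(\mathcal F_b\mathcal X)$ |
| (sub) | $(\mathcal F_b\rhd)$, $(\mathcal F_s\rhd)$ |
| (app) | $(\mathcal F_b@)$, $(\mathcal F_s@)$ |
| (call a) | $(\mathcal F_b{>})$, $(\mathcal F_s{>})$ |
| (call b) | $(\mathcal F_b{=})$, $(\mathcal F_s{=})$ |
| (call c) | $(@\mathcal F_s)$, $(\lambda\mathcal F_s)$ |
| (abs a) | $(\mathcal F_b\lambda)$ |
| (abs b) | $(@\lambda)$, $(\lambda{\ne})$ |

The auxiliary relations $\unrhd^s_b$ and $\unrhd_a$ of [1] are contained in $\rhd^*$, and its structural ordering $\rhd^X_@$ is contained in $\rhd^X$. Here the free-variable condition on $\rhd^s_b$ means that no bound variable becomes free, as spelled out in [13].

So full CPO is contained in our $\succ_\tau$. The two smaller versions are covered by taking all symbols big.

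### Substitution

Allowing terms in $X$ gives a substitution lemma without side conditions.

**Lemma 1.** *If $s\succ^X w$ has a derivation of height at most $h$, then so does $s\theta\succ^{X\theta}w\theta$, for every substitution $\theta$.*

*Proof.* Use induction on $h$. Substitution preserves types, equalities, $\rhd$, and the outermost constructor of a non-variable term. It commutes with β-contraction and takes $\rhd^X$ to $\rhd^{X\theta}$. A status comparison is witnessed by finitely many equalities and comparisons of terms, so it is preserved when they are. We can therefore apply the induction hypothesis to the premises and reuse the last rule.

In (abs), (λ▷), (λ=) and (λη) we must also keep the bound variable $z$ fresh. Choose $z'$ of the same type, not free in $s\theta$, $X\theta$ or $w\theta$, and use $\theta[z\mapsto z']$ on the premise. Since $z$ is not free in $s$, $X$ or $w$, this substitution has the same effect on the conclusion as $\theta$, and $z'$ satisfies the freshness conditions. ∎

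## 3. Computable terms

Call $w$ a *reduct* of $s$ if $s\succ_\tau w$ or $s\rhd w$. For a set $S$ of terms, define

$$s\Rightarrow_S w\quad\text{iff}\quad w\text{ is a reduct of }s,\ \text{ or }\ w=s\,a\text{ with }a\in S.$$

In the second case the step *supplies* the argument $a$. Let $\mathrm{SN}(S)$ be the set of terms from which no infinite $\Rightarrow_S$-chain starts. The map $\mathrm{SN}$ is antitone.

We want a set $C$ with $C=\mathrm{SN}(C)$. To construct it, we first determine which arguments a chain can supply.

**Lemma 2.** *In a $\Rightarrow_S$-chain starting at a term of type $T_1\to\dots\to T_n\to A$, every supplied argument has its type in $D=\{T_1,\dots,T_n\}\cup N_A$.*

*Proof.* Let $E$ be the set of types $U_1\to\dots\to U_k\to B$ with $k\ge0$, all $U_j\in D$ and $B\sqsubseteq A$. It contains the starting type, and it contains $P_A$ by (1).

We show by induction on the size of $T$ that $T\in E$ and $T>W$ imply $W\in E$. If $T$ is a sort, all sorts of $W$ are $\lessdot A$, so $W\in P_A$. If $T=U\to V$, then $U\in D$ and $V\in E$. By (T3), either $V\ge W$, or $W=U\to V'$ with $V>V'$. In both cases the induction hypothesis gives $W\in E$.

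Now consider a step from a term whose type lies in $E$ and has final sort $B$.

- A $\succ_\tau$-step stays in $E$, as just shown.
- An application step stays in $E$ and supplies an argument with type in $D$.
- A $\rhd$-step of kind (i) leads to a type in $P_B\subseteq P_A\subseteq E$.
- A $\rhd$-step of kind (ii) leads to a basic sort.

After reaching a basic sort, the chain stays in basic sorts and supplies no more arguments. ∎

**Lemma 3.** *There is a set $C$ of terms with $C=\mathrm{SN}(C)$.*

*Proof.* Given a set $K_A$ of terms for each sort $A$, define $[T]$ by structural recursion on $T=T_1\to\dots\to T_n\to B$:

$$[T]=\{\,s\in\mathrm{SN}([T_1]\cup\dots\cup[T_n]\cup K_B)\mid\tau(s)=T\,\}.$$

The set $[T]$ depends only on those $K_A$ for which $A$ occurs in $T$. Since $\mathrm{SN}$ is antitone, induction on $T$ using (1) shows that $[T]$ is antitone in $K_A$ for $T\in P_A$ and monotone in $K_A$ for $T\in N_A$. By recursion on sorts along $\gtrdot$, we can therefore choose $K_A$ as the least solution of

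$$K_A=\bigcup_{U\in N_A}[U].$$

Put $C=\bigcup_T[T]$. Let $s$ have type $T=T_1\to\dots\to T_n\to A$. The set $S=[T_1]\cup\dots\cup[T_n]\cup K_A$ consists exactly of the members of $C$ with type in $\{T_1,\dots,T_n\}\cup N_A$. By Lemma 2, the $\Rightarrow_C$-chains from $s$ are exactly the $\Rightarrow_S$-chains from $s$. Hence

$$s\in\mathrm{SN}(C)\iff s\in\mathrm{SN}(S)\iff s\in[T]\iff s\in C.\qquad∎$$

Fix such a set $C$, call its members *computable*, and write $\Rightarrow$ for $\Rightarrow_C$. From now on we use only these immediate consequences of $C=\mathrm{SN}(C)$:

- **(C1)** A term $s$ is computable if and only if all its reducts and all terms $s\,a$ with $a\in C$ are computable.
- **(C2)** The relation $\Rightarrow$ is well-founded on $C$.

## 4. Every term is computable

Define the *ready* terms by recursion on their structure:

- Every variable is ready.
- $f(\bar t)$ is ready if all $t_i$ are computable.
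- $\lambda z.t$ is ready if $t[a/z]\in C$ for all $a\in C$ of type $\tau(z)$.
- $t\,u$ is ready if $t$ is ready, all reducts of $t$ are computable, and $u\in C$.

Big terms have *level* $\infty$. Any other term $s$ has level $(\tau(s),k)$, where $k=0,1,2,3$ for a variable, a small call, an abstraction and an application, respectively. Order the pairs lexicographically, using $\gtrdot$ on types, and put $\infty$ on top. This order is well-founded.

For ready terms $s$ and $w$, say that $w$ is *below* $s$ if it has smaller level, or if it has the same level and one of the following holds:

- **(B1)** $s=f(\bar t)$ and $w=g(\bar u)$, where $f>_Fg$, or $f\simeq_Fg$ and $\bar t\ (\Rightarrow^+)_{\mathrm{stat}(f)}\ \bar u$.
- **(B2)** $s=\lambda z.t$ and $w=\lambda z.v$, where $t\succ_\tau v$ and $C$ contains a term of type $\tau(z)$.
- **(B3)** $s=t\,u$ and $w=t\,u'$, where $u\succ_\tau u'$.

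This relation is well-founded. In an infinite descent the level would eventually be constant, so only one of (B1)–(B3) would occur from then on.

- For (B1), the symbols are eventually equivalent. Their arguments are computable, so (C2) and well-foundedness of the status extension give a contradiction.
- For (B2), substitute one fixed $a\in C$ for the bound variables. Lemma 1 gives an infinite $\succ_\tau$-chain in $C$, contradicting (C2).
- For (B3), the arguments themselves form such a chain.

**Lemma 4.** *Every ready term is computable.*

*Proof.* Let $s$ be ready. By well-founded induction we may assume:

> **(H)** Every ready term below $s$ is computable.

We verify the condition in (C1).

**Step 1: two facts about abstractions.** Suppose $s=\lambda z.t$, for any choice of the bound name $z$.

**(A1)** *The body $t$ is computable.* The variable $z$ is ready and has smaller level than $s$. So $z\in C$ by (H), and $t=t[z/z]\in C$ by readiness.

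**(A2)** *If $t\succ v$ and $\tau(s)\ge\tau(\lambda z.v)$, then $\lambda z.v\in C$.* By (T3) and (T1) we have $\tau(t)\ge\tau(v)$, so $t\succ_\tau v$. For each $a\in C$ of type $\tau(z)$, Lemma 1 makes $v[a/z]$ a reduct of $t[a/z]\in C$. Thus $\lambda z.v$ is ready. It is below $s$, either by its type or by (B2), since $z\in C$. Apply (H).

**Step 2: if $s\rhd w$, then $w\in C$.**

- If $s=f(\bar t)$, then $w=t_i$ or $t_i\rhd w$ for some $i$.
- If $s=\lambda z.t$, then $w=t$ or $t\rhd w$.
- If $s=t\,u$, then $t\rhd w$, $w=u$ or $u\rhd w$, because $t$ itself does not have basic sort.

In each case $w\in C$ follows from readiness, (A1) and (C1).

**Step 3: if $s\gg^X w$ and $X\subseteq C$, then $w\in C$.** Keep $s$ fixed and use induction on the height of a derivation of $s\succ^X w$. Call this induction hypothesis (I), and consider the last rule.

**(var)** We have $w\in X\subseteq C$.

**(sub)** We have $t_i\Rightarrow^*w$ and $t_i\in C$.

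**(app)** Here $w=u\,v$ with $u,v\in C$ by (I). So $w\in C$ by (C1).

**(call)** By (I), $w=g(\bar u)$ is ready. If $s$ is not big, then $g$ is small and $\tau(s)\ge\tau(w)$. So in all cases the level of $w$ is at most that of $s$, and in case (c) it is smaller. If the levels are equal, (B1) applies, because $X\subseteq C$ gives

$${\succ_\tau}\cup(\rhd^X\cdot\succeq_\tau)\ \subseteq\ {\Rightarrow^+}.$$

Hence $w\in C$ by (H).

**(abs)** Here $w=\lambda z.v$. Let $a\in C$ have type $\tau(z)$. Apply Lemma 1 with $[a/z]$ to the premise. This gives $s\succ^Yv[a/z]$ with $Y\subseteq X\cup\{a\}\subseteq C$, without increasing the height of the premise. If $s$ is not big, then $\tau(s)\ge\tau(w)>\tau(v)$. So (I) gives $v[a/z]\in C$, and $w$ is ready.

Moreover, $s$ is big, or an application with $\tau(s)\ge\tau(w)$, or an abstraction with $\tau(s)>\tau(w)$. The last inequality is strict because the domain types differ. In each case $w$ has smaller level, so $w\in C$ by (H).

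In the six remaining cases $s$ is not big, so $\tau(s)\ge\tau(w)$.

**(@▷)** Here $s=t\,u$. If $t\succeq w$, then $t\succ_\tau w$, because $\tau(t)>\tau(s)\ge\tau(w)$. Otherwise $u\succeq_\tau w$. In both cases readiness gives $w\in C$.

**(@=)** If $w=t\,u'$ with $u\succ u'$, then $u$ and $u'$ have the same type. So $u\succ_\tau u'$ and $u'\in C$. Thus $w$ is ready and below $s$ by (B3), and (H) applies. In the other alternative, each of $t',u'$ is computable by readiness or by (I). Hence so is $w=t'u'$.

**(@β)** Here $s=(\lambda z.t)\,u$, and $t[u/z]\in C$ by readiness. This term has type $\tau(s)$, so $t[u/z]\succeq_\tau w$.

**(λ▷)** Use (A1) and (C1).

**(λ=)** Use (A2).

**(λη)** Here $s=\lambda z.t\,z$ and $t\succeq_\tau w$, since $\tau(t)=\tau(s)$. It suffices to show $t\in C$, which we do by (C1). For $a\in C$, the term $t\,a=(t\,z)[a/z]$ is computable by readiness.

Let $v$ be a reduct of $t$, and choose $z$ not free in $v$. By (A1), $t\,z\in C$. If $t\rhd v$, then $t\,z\rhd v$, so $v\in C$. If $t\succ_\tau v$, then (T3) leaves two cases.

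- If $\tau(t\,z)\ge\tau(v)$, then $t\,z\succ_\tau v$ by (@▷), so $v\in C$.
- Otherwise $v$ has an arrow type with domain $\tau(z)$. Then $t\,z\succ v\,z$ by (@=), so $\lambda z.v\,z\in C$ by (A2). Since $\lambda z.v\,z\succ_\tau v$ by (λη), again $v\in C$.

**Step 4: conclusion.** By Step 2, and Step 3 with $X=\emptyset$, all reducts of $s$ are computable. Therefore every term $s\,a$ with $a\in C$ is ready. It has smaller level than $s$, so it is computable by (H). By (C1), $s\in C$. ∎

**Proof of the theorem.** We show by induction on $t$ that $t\theta\in C$ for every substitution $\theta$ with values in $C$.

- For a variable this is the assumption on $\theta$.
- For an application it follows from the induction hypothesis and (C1).
- For a call, $t\theta$ is ready by the induction hypothesis, so Lemma 4 applies.
- For $t=\lambda z.v$, take $z$ fresh for $\theta$. For every $a\in C$ of type $\tau(z)$, the induction hypothesis gives $(v\theta)[a/z]=v(\theta[z\mapsto a])\in C$. So $t\theta$ is ready, and Lemma 4 applies.

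Variables are computable by Lemma 4, so we may take $\theta$ to be the identity. Thus $C$ contains every term. The relation $\Rightarrow$ is then the union in the statement of the theorem, and it is well-founded by (C2). ∎

## 5. Where the simplification comes from

In [1], a term of arrow type is computable when its applications to computable arguments are. Termination at $U\to V$ must then be proved, and this needs a computable term of type $U$. To show that a variable of type $U$ is computable, one needs computability of small calls, since applications can reduce to them. That in turn needs termination at the argument types of small symbols. This is the circle that the side conditions of [1] break.

Here termination and closure under reducts hold at all types as soon as $C$ exists. Lemmas 2 and 3 use nothing about $\succ_\tau$ except that it does not increase types. The circle therefore never forms. For example, the symbol at the end of [1, §8.4], which could not be declared small there, may now be declared small.

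| Part of the proof in [1] | Replacement here |
|---|---|
| Lemmas on free variables, renaming and substitution (§6.1) | Lemma 1, on terms modulo α |
| Constructions of the interpretation (§6.4, §7.4) | Lemmas 2 and 3 |
| Termination and closure under reduction at each type (§6.3, §6.4) | The equation $C=\mathrm{SN}(C)$, with a short remnant in case (λη) |
| Ordinal ranks for the structural ordering (§7.5) | The inclusion ${\rhd^X}\subseteq{\Rightarrow^+}$ for $X\subseteq C$ |
| Characterisation of computability at basic sorts (§7.6) | Basic subterms count as reducts |
| Separate lemmas for neutral terms, abstractions, big symbols and small symbols | Lemma 4 |
| Five sets of positions and their dependency analysis (§8.3) | Not needed |
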